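# Optimal Quantum PAC Learning Advantage at Large Error, and Minimal Assumptions at Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira recently proved an unconditional separation between quantum and classical PAC learning under the uniform distribution. At a negligible advantage $\lambda$, an efficient quantum learner reaches agreement $1/2+\lambda$, while efficient classical learners cannot reach $1/2+\lambda/n^k$. We widen this polynomial gap to the largest one possible. For every $\lambda=n^{-\omega(1)}$, we give a concept class on which a polynomial-time learner with quantum random examples reaches agreement $1/2+\lambda$ except with probability $2^{-n^k}$. A classical learner with $n^k\min\{\lambda^{-2},2^{n/2}\}$ membership queries has expected advantage at most $\mathrm{poly}(n)\,2^{-n/2}$, which is the scale of a blind guess.

The query bound is optimal up to polynomial factors. To show this, we prove that $m$ quantum examples can always be replaced by $\mathrm{poly}(m,n)\,2^{n/2}$ classical ones with almost no loss in expected advantage.

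Finally, we identify the assumptions needed beyond negligible advantage. We construct a class of polynomial-size circuits that is PAC learnable to any error from quantum examples. Efficient non-uniform classical learners cannot even weakly learn it, unless they can learn all circuits. For uniform learners and unrestricted classes, a robust separation at inverse polynomial advantage exists exactly when circuits are hard to learn agnostically.

## 1 Introduction

We compare quantum and classical algorithms that learn a function $f\colon\{0,1\}^n\to\{0,1\}$ under the uniform distribution. The quantum learner receives copies of the *quantum example*
$$|\mathrm{QEX}_f\rangle=2^{-n/2}\sum_x|x\rangle|f(x)\rangle .$$
The classical learner may make adaptive membership queries. Both must output a deterministic classical circuit $h$, whose *advantage* is
$$\mathrm{adv}(f,h)=\Pr_x[h(x)=f(x)]-\tfrac12 .$$

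**The Known Separation.** Oliveira [Oli26, Theorem 1.5] considered any constructive (efficiently approximable) $\lambda$ with $n^{\omega(1)}2^{-n/2}\le\lambda\le n^{-\omega(1)}$, and any constant $k$. He gave a class on which a polynomial-time quantum learner attains advantage $\lambda$ with probability $1-n^{-k}$. No polynomial-time classical learner attains advantage $\lambda/n^k$ on that class with probability above $n^{-k}$. He also observed that such a separation at $\lambda\ge1/\mathrm{poly}(n)$ would imply $\mathsf{NP}\not\subseteq\mathsf{BPP}$.

His class consists of all functions of a core of $\mathrm{poly}(n)/\lambda^2$ points. A random guess on the core attains advantage $\lambda/\mathrm{poly}(n)$ with constant probability, and $\mathrm{poly}(n)/\lambda$ queries attain advantage $\lambda$. So that class cannot give a larger gap, and we are left with two questions.

> *How large can an unconditional separation be? Which assumption is needed for a separation at small error?*

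**Our Approach in a Nutshell.** Our concepts contain the description of a good hypothesis. It is written on part of the domain, using hidden periods as in Simon's problem. A quantum learner reads the description by Fourier sampling. A classical learner can neither read it nor infer it from the weakly correlated labels elsewhere.

Section 1.1 states the results, Section 1.2 outlines the proofs, and Section 1.3 discusses earlier work.

### 1.1 Results

**An Optimal Unconditional Separation.** Our main theorem says that classical learners fare essentially as they would against a uniformly random function.

**Theorem 1.1 (Quantum Advantage over Blind Guessing).** *Let $\lambda(n)=n^{-\omega(1)}$ be positive and let $k\ge1$ be an integer. There is a concept class $\{\mathcal C_n\}$ such that the following hold for all large $n$.*

*(i) A polynomial-time quantum learner, which uses only quantum examples and does not depend on $\lambda$, outputs for every $f\in\mathcal C_n$ a circuit $h$ with*
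$$\Pr[\mathrm{adv}(f,h)\ge\lambda]\ge1-2^{-n^k}.$$

*(ii) There is a distribution $\mathcal D_n$ on $\mathcal C_n$ with the following property. For every randomized classical learner that makes $q\le n^k\min\{\lambda^{-2},2^{n/2}\}$ membership queries, with no bound on its running time, and every $t\ge1$,*
$$\Pr_{f\sim\mathcal D_n,\,h}\Big[\mathrm{adv}(f,h)\ge\frac q{2^n}+\frac t{2^{n/2}}\Big]\le e^{-t^2}+2^{-n^k}.$$
*In particular, its expected advantage is at most $(n^k+2)\,2^{-n/2}$.*

For efficient learners, this gives the following strengthening of [Oli26, Theorem 1.5].

**Corollary 1.2 (Polynomial-Time Learners).** *For every $\lambda=n^{-\omega(1)}$ and integer $k\ge1$, some concept class satisfies Item (i) above together with the following. For every polynomial-time classical learner with membership queries and all large $n$, some concept $f$ has*
$$\Pr\big[\mathrm{adv}(f,h)\ge n^k2^{-n/2}\big]\le2^{-n^k}.$$
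*If $\lambda$ is constructive and subexponentially secure one-way functions exist, the class can be taken inside $\mathsf{SIZE}[\mathrm{poly}]$.*

For example, take $\lambda=n^{-\log n}$. The classical advantage that is ruled out drops from $n^{-\log n-k}$ to $n^k2^{-n/2}$, and both exceptional probabilities drop from $n^{-k}$ to $2^{-n^k}$.

**A Matching Classical Simulation.** No concept class gives a better query bound.

**Theorem 1.3 (Classical Simulation of Quantum Examples).**

*(i) Let $\mathcal Q$ be any learner that uses $m$ quantum examples, and let $\varepsilon\in(0,1)$. There is a classical learner $\mathcal R$ that uses $O\big((mn/\varepsilon)^{3/2}2^{n/2}\big)$ uniform random examples and satisfies, for every $f$,*
$$\big|\mathbb E_{\mathcal R}[\mathrm{adv}(f,h)]-(1-\varepsilon)\,\mathbb E_{\mathcal Q}[\mathrm{adv}(f,h)]\big|\le2^{-n}.$$

*(ii) Suppose a polynomial-time learner with quantum examples has expected advantage at least $\lambda\ge2^{-n/2}$ on every concept of a class. Then, for large $n$, a classical learner with $\mathrm{poly}(n)\min\{\lambda^{-2},2^{n/2}\}$ uniform random examples has expected advantage at least $0.9\lambda$ on every concept.*

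*The running time and hypothesis size of these classical learners are not restricted.*

> **Remark (On Optimality).** Let $\lambda\ge n^{\omega(1)}2^{-n/2}$. The learner of Theorem 1.1 has expected advantage at least $\lambda-2^{-n}$. By Theorems 1.1 and 1.3, the best classical expected advantage moves from $\mathrm{poly}(n)2^{-n/2}$ to $\Omega(\lambda)$ at $\min\{\lambda^{-2},2^{n/2}\}$ queries, up to polynomial factors.
>
> The other parameters are also of the right order. A random truth table attains advantage $t2^{-n/2}$ with probability $e^{-O(t^2)}$ for $1\le t\le2^{n/2}/4$. Guessing the quantum learner's output attains advantage $\lambda$ with probability $2^{-\mathrm{poly}(n)}$.
>
> The $2^{n/2}$ simulation concerns expected advantage only. We do not claim that it preserves the success probability.

**The Small Error Regime.** Here an assumption is unavoidable, and we show that the obviously necessary one suffices. The learning notions are defined in Section 2.2.

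**Theorem 1.4 (Small Error from the Minimal Assumption).** *There is a concept class $\mathfrak C^\star\subseteq\mathsf{SIZE}[\mathrm{poly}]$ with the following properties.*

*(i) A quantum learner that uses only quantum examples learns $\mathfrak C^\star$ to error $\varepsilon$, with probability $1-\delta$, in time $\mathrm{poly}(n,1/\varepsilon,\log(1/\delta))$.*

*(ii) If a non-uniform polynomial-time classical learner with membership queries weakly learns $\mathfrak C^\star$, then circuits are non-uniformly learnable.*

If circuits are non-uniformly learnable, then so is every subclass of $\mathsf{SIZE}[\mathrm{poly}]$. Hence some subclass separates quantum from non-uniform classical PAC learning *if and only if* circuits are not non-uniformly learnable. In particular, any one-way function secure against polynomial-size circuits gives the separation, since it yields pseudorandom functions [HILL99, GGM86].

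For uniform learners and unrestricted classes, we prove the converse of the obstacle noted in [Oli26].

**Theorem 1.5 (Inverse Polynomial Advantage).** *The following are equivalent. All learners are uniform and run in polynomial time. Quantum learners use quantum examples and classical learners use membership queries.*

*(a) Circuits are not agnostically learnable.*

*(b) For some class and some $\lambda\ge1/\mathrm{poly}(n)$, a quantum learner attains advantage $\lambda$ with probability $2/3$, but no classical learner attains advantage $\lambda/2$ with probability $2/3$.*

*(c) For some class, a quantum learner attains advantage $1/n$ with probability $1-2^{-n}$, but no classical learner weakly learns the class.*

### 1.2 Techniques

**Hiding a Hypothesis.** A function with $g(y\oplus s)=g(y)\oplus b$ reveals the bit $b$ to Fourier sampling. Classically, $b$ is perfectly hidden until two queries differ by $s$. We use half of the domain to hide the seed of a highly independent hash function, one bit per block. On the other half, the labels have bias $\Theta(\lambda)$ toward that hash function.

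**Why Classical Learners Stay at $2^{-n/2}$.** A query to the biased half multiplies the second moment of a likelihood ratio by only $1+O(\lambda^2)$. Queries to the hiding half uncover few blocks. So the seed keeps almost all of its entropy, and limited independence makes the learner's hypothesis nearly orthogonal to the hash function.

**Simulating Quantum Examples.** Classical examples give an unbiased estimate of the vector $|\mathrm{QEX}_f\rangle$, and hence of the quantum learner's mean prediction at each input. This estimate must be clipped to $[-1,1]$ with exponentially small bias. A tensor power identity bounds all its moments by those of a collision count, which is concentrated beyond the birthday threshold $2^{n/2}$.

**Reaching Small Error.** We split the domain into layers of geometrically decreasing mass, each hiding the key of the previous layer. A quantum learner reads $\log(1/\varepsilon)$ keys. If a classical learner succeeds, a hybrid argument finds a layer at which it tells every small circuit from a random truth table. The Nisan–Wigderson generator turns this into a learner for all circuits.

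### 1.3 Related Work

The closest work is [Oli26]. We improve its separation theorem. Its learner for arbitrary Boolean functions is a separate result that we neither use nor improve.

Servedio [Ser01], and Servedio and Gortler [SG04], combined Simon's algorithm [Sim97] with pseudorandom functions. They separated quantum from classical *exact* learning with *membership queries*, assuming one-way functions. The idea of hiding keys in periods is theirs. Their PAC separation assumes that factoring is hard. To our knowledge, a small error PAC separation from quantum examples was not known even from one-way functions. Simon's algorithm under a bound on spurious periods was analyzed in [KLLN16], and Chen [Che26] used it to separate quantum from classical examples for distribution learning relative to an oracle. In exact learning, the quantum and classical query complexities are polynomially related; see [AGM26] for optimal bounds.

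Our estimator extends Aaronson's sampling estimator for Forrelation [Aar10]. Bravyi, Gosset, Grier and Schaeffer [BGGS21] simulate $m$ general quantum queries using $O(m2^{n(1-1/2m)})$ classical queries at constant error. Theorem 1.3 keeps the exponent $1/2$ for every $m$, because quantum examples form a product state.

Section 5.2 reproves, in the form we need, the reduction from learning to distinguishing of Carmosino, Impagliazzo, Kabanets and Kolokolova [CIKK16]. That reduction builds on [NW94] and on Yao's XOR lemma, which Boneh and Lipton [BL93] applied to learning. Section 6 uses agnostic boosting in the manner of Kalai and Kanade [KK09] and Feldman [Fel10].

## 2 Preliminaries

### 2.1 Basic Notation

We write $N=2^n$ and take logarithms in base 2. The uppercase letter $F=(-1)^f$ denotes the sign representation of $f$. We set $\langle A,B\rangle=\mathbb E_x[A(x)B(x)]$, so that $\langle F,H\rangle=2\,\mathrm{adv}(f,h)$. The map $\mathrm{clip}$ sends a real number to the nearest point of $[-1,1]$, and $\mathrm{sign}(0)=1$. Circuit size counts gates of fan-in two. Our classes are defined for large $n$, and contain only the zero function at the remaining lengths.

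We use Hoeffding's inequality in the following form. If independent variables $X_i$ lie in intervals of lengths $2w_i$, then
$$\Pr\Big[\sum_i(X_i-\mathbb EX_i)\ge u\Big]\le\exp\Big(-\frac{u^2}{2\sum_iw_i^2}\Big).\tag{1}$$

Measuring a prefix of the input register of a quantum example gives a uniform prefix, together with a quantum example for the corresponding restriction. From one quantum example for $g$, Fourier sampling [BV97, BJ98] produces with probability $1/2$ a string $u$ distributed as $\widehat G(u)^2$.

### 2.2 Classical Learning

A learner *weakly learns* a class if, for some constant $k$, all large $n$ and every concept, it attains advantage $n^{-k}$ with probability at least $n^{-k}$.

We say that *circuits are learnable* if some algorithm does the following. It receives $\nu,S,\varepsilon$ and membership queries to a function $\varphi\colon\{0,1\}^\nu\to\{0,1\}$ of circuit size at most $S$. It runs in time $\mathrm{poly}(\nu,S,1/\varepsilon)$, and with probability at least $2/3$ it outputs a circuit of error at most $\varepsilon$.

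Circuits are *agnostically learnable* if the same holds for arbitrary $\varphi$, with error at most $\varepsilon$ above that of the best size-$S$ circuit. A *non-uniform* algorithm also receives polynomial advice that depends only on its parameters. We clock all learners, so that they output a circuit within their time bound on every oracle.

### 2.3 Hiding a Bit in a Period

Let $d\ge2$. For $g\colon\{0,1\}^d\to\{0,1\}$, put $A_g(v)=\mathbb E_y[G(y)G(y\oplus v)]$. We say that $g$ *carries* the bit $b$ if there is $s\ne0$ such that
$$g(y\oplus s)=g(y)\oplus b\ \text{ for all }y,\qquad |A_g(v)|\le\tfrac12\ \text{ for all }v\notin\{0,s\}.$$
Both $s$ and $b$ are then determined by $g$. For $R\colon\{0,1\}^d\to\{0,1\}$ and $s\neq0$, define
$$R^{s,b}(y)=\begin{cases}R(y)&\text{if $y$ precedes $y\oplus s$ lexicographically},\\ R(y\oplus s)\oplus b&\text{otherwise.}\end{cases}$$

**Lemma 2.1 (Writing).** *Fix $s\neq 0$ and $b$, and let $R$ be uniformly random. Then $R^{s,b}$ carries $b$ except with probability $2^{d+1}\exp(-2^d/32)$.*

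*Proof.* The period condition holds by construction. For $v\notin\{0,s\}$, the product $G(y)G(y\oplus v)$ is constant on each coset of $\{0,s,v,s\oplus v\}$. Its values on the $2^{d-2}$ cosets are independent uniform signs. Apply (1) and a union bound over $v$. ∎

**Lemma 2.2 (Reading).** *Suppose $g$ carries $b$, and each of $m$ independent trials produces a sample from $\widehat G^2$ with probability at least $\pi$. Except with probability $2^{d+1}e^{-\pi m/4}$, the affine hull of the samples contains $0$ if and only if $b=0$.*

*Proof.* We have $\sum_u\widehat G(u)^2(-1)^{u\cdot v}=A_g(v)$. Taking $v=s$ shows that every sample lies in the hyperplane $V=\{u:u\cdot s=b\}$. For $v\notin\{0,s\}$, each value of $u\cdot v$ has probability at least $1/4$.

If the affine hull is not all of $V$, then all samples satisfy an equation $u\cdot v=c$ with $v\notin\{0,s\}$. Each of these fewer than $2^{d+1}$ equations survives with probability at most $(1-\pi/4)^m$. Finally, $0\in V$ exactly when $b=0$. ∎

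**Lemma 2.3 (Hiding).** *Fix bits $b_1,\dots,b_L$. Let $s\ne0$ and $R_1,\dots,R_L$ be independent and uniform. A classical algorithm making $q$ queries distinguishes $(R_i^{s,b_i})_i$ from $L$ independent uniform functions with advantage at most $q^2/2^d$.*

*Proof.* The two experiments are identical until two queries to the same function differ by $s$. In the uniform experiment, $s$ is independent of the queries. This event therefore has probability at most $\binom q2/(2^d-1)\le q^2/2^d$. ∎

## 3 The Unconditional Separation: Proof of Theorem 1.1

### 3.1 The Concept Class and the Quantum Learner: Proof of Item (i)

Let $L=2^a$ be polynomial in $n$, and put $d=n-1-a$. Inputs beginning with $0$ are written $(0,i,y)$ with $i\in\{0,1\}^a$ and $y\in\{0,1\}^d$. The restriction $f(0,i,\cdot)$ is called *block $i$*. Inputs beginning with $1$ form the *payload* $X$.

Let $\mathcal H=\{h_b\}_{b\in\{0,1\}^L}$ be a family in which a circuit for $h_b$ can be computed efficiently from $b$. Define $\mathcal C_n(\mathcal H,\lambda)$ as the set of all $f$ for which some $b\in\{0,1\}^L$ satisfies
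$$\text{block $i$ carries $b_i$ for every $i$},\qquad\text{and}\qquad\mathrm{adv}(f,h_b)\ge\lambda .$$

**Proposition 3.1.** *From $16L(n+n^k)$ quantum examples for $f\in\mathcal C_n(\mathcal H,\lambda)$, a polynomial-time quantum algorithm outputs $h_b$ with probability at least $1-2^{-n^k}$.*

*Proof.* In each example, measure the first $1+a$ input bits. If they point to a block, attempt Fourier sampling on it. A given block receives a sample with probability $\pi=1/(4L)$. Decide each $b_i$ by Gaussian elimination, using Lemma 2.2. The total failure probability is at most $L2^{d+1}e^{-n-n^k}\le2^{-n^k}$. ∎

For Theorem 1.1, let $L$ be the least power of two with $L\ge n^{2k+6}$, and let $K=2\lfloor L/(2n)\rfloor$. Read the first $Kn$ bits of $b$ as a polynomial of degree less than $K$ over $\mathbb F_{2^n}$. Let $h_b(x)$ be the first bit of its value at $x$. For uniform $b$, the values $h_b(x)$ are $K$-wise independent uniform bits. We set $\mathcal C_n=\mathcal C_n(\mathcal H,\lambda)$, and Item (i) follows from Proposition 3.1.

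### 3.2 The Hard Distribution

Put
$$\lambda_0=\max\{\lambda,2^{-n/4}\},\qquad\beta=8\lambda_0 .$$
Then $\beta=n^{-\omega(1)}$. The assumed query bound reads $q\le n^k\lambda_0^{-2}$, so
$$\beta^2q\le64n^k\qquad\text{and}\qquad q\le n^k\sqrt N.\tag{2}$$

The distribution $\mathsf P$ is sampled as follows.

1. Choose $b\in\{0,1\}^L$, nonzero periods $s_i\in\{0,1\}^d$ and functions $R_i$, all independently and uniformly.
2. Let block $i$ be $R_i^{s_i,b_i}$.
3. For each $x\in X$, independently choose $F(x)\in\{-1,1\}$ with mean $\beta H_b(x)$.

Fix $b$ and the periods. The domain then splits into independent *cells*: the $N/4$ pairs $\{(0,i,y),(0,i,y\oplus s_i)\}$ and the $N/2$ single points of $X$. For a fixed sign function $H$, the sum $\sum_xF(x)H(x)$ is a sum of independent contributions of cells. Its mean is $\beta\Delta$, where
$$\Delta=\sum_{x\in X}H(x)H_b(x).$$
In (1) we may take $w=2$ for pairs and $w=1$ for single points, so $\sum w^2\le3N/2$. Thus, over any fixed set of cells, the sum $S$ of the centered contributions satisfies
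$$\Pr[S\ge u],\ \Pr[S\le-u]\ \le\ \exp\big(-u^2/(3N)\big).\tag{3}$$

For $H=H_b$, the mean is $\beta N/2=4\lambda_0N$. By (3), $\mathrm{adv}(f,h_b)<\lambda$ has probability at most $\exp(-4\lambda_0^2N/3)\le\exp(-\sqrt N)$. Together with Lemma 2.1, this gives
$$\mathsf P[f\notin\mathcal C_n]\le\exp(-2^{n/3}).\tag{4}$$
Let $\mathcal D_n$ be $\mathsf P$ conditioned on $f\in\mathcal C_n$.

### 3.3 The Classical Lower Bound: Proof of Item (ii)

By fixing its coins, we may assume that the learner is deterministic. We may also assume that it never repeats a query. Let $H$ be its output, and consider the event
$$E=\Big\{\Delta>\frac{\sqrt N}{10\beta}\Big\}.$$
Let $\mathsf P_0$ be defined like $\mathsf P$, but with unbiased labels on the payload. We first show that $E$ is very unlikely under $\mathsf P_0$, and then transfer this to $\mathsf P$.

**Lemma 3.2 (The Seed Keeps Its Entropy).** $\mathsf P_0[E]\le2^{1-K}$.

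*Proof.* Let $T=\lfloor2^{d/2}/2\rfloor$. A block becomes *open* once it has received $T$ queries, or two queries that differ by its period (a *collision*). When block $i$ opens, we record $(s_i,b_i)$ in an extended transcript, which is used only in the analysis.

Under $\mathsf P_0$, the blocks and the payload are independent. A given extended transcript imposes a separate condition on each of them, so they remain independent after conditioning on it.

Consider a closed block with query set $Q_i$. Every pair $(s_i,b_i)$ with $s_i\notin Q_i\oplus Q_i$ gives the observed answers the same probability $2^{-|Q_i|}$. Hence $b_i$ is conditionally uniform, and $s_i$ is uniform on a set of at least $2^d-T^2$ strings. In particular, the next query opens a block by a collision with conditional probability at most
$$\frac T{2^d-T^2}\le2^{-d/2}.$$

By (2) and the choice of $L$ and $K$,
$$q2^{-d/2}\le n^k\sqrt{2L}\le\sqrt2L/n^3\le3K/n^2 .$$
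So at most $q/T\le9K/n^2\le K/2$ blocks open by receiving $T$ queries. The probability that at least $K/2$ blocks open by collisions is at most
$$\binom q{K/2}\big(2^{-d/2}\big)^{K/2}\le(6e/n^2)^{K/2}\le2^{-K}.$$

Now condition on a complete extended transcript with at most $K$ open blocks. The hypothesis $H$ is fixed, and each value of $b$ has probability at most $2^K\cdot2^{-L}$. For uniform $b$, the $K$-wise independence gives
$$\mathbb E[\Delta^K]\le(K-1)!!\,|X|^{K/2}\le(KN)^{K/2},$$
since only tuples of inputs that can be matched into equal pairs contribute. By Markov's inequality, $E$ has probability at most $(100\beta^2K)^{K/2}\le4^{-K}$ for uniform $b$. Here we used that $\beta$ is negligible and $K$ is polynomial. The conditional probability of $E$ is therefore at most $2^K4^{-K}=2^{-K}$. Adding the two bounds proves the lemma. ∎

**Lemma 3.3 (The Payload Reveals Little).** $\mathsf P[E]\le2^{-n^k-1}$.

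*Proof.* Consider the joint law of $b$, the periods, the blocks and the transcript. These data determine $E$. The likelihood ratio of $\mathsf P$ to $\mathsf P_0$ is
$$\Lambda=\prod_{\text{queried }x\in X}\big(1+\beta H_b(x)F(x)\big).$$
Under $\mathsf P_0$, each new payload label is uniform given $b$, the blocks and the past. Each factor thus has conditional second moment $1+\beta^2$, and (2) gives $\mathbb E_{\mathsf P_0}[\Lambda^2]\le(1+\beta^2)^q\le e^{64n^k}$. By Cauchy–Schwarz and Lemma 3.2,
$$\mathsf P[E]=\mathbb E_{\mathsf P_0}[\Lambda\mathbf 1_E]\le e^{32n^k}2^{(1-K)/2}.$$
The claim follows because $K\ge n^{2k+4}$. ∎

**Completing the Proof.** Under $\mathsf P$, condition on $b$, the periods and a transcript for which $E$ fails. The hypothesis is fixed, and the unqueried cells keep their original independent distributions. Each of the at most $q$ queried cells contributes at most $2$ above its prior mean. Writing $S$ for the centered sum over the unqueried cells, we get
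$$2N\,\mathrm{adv}(f,h)\le\beta\Delta+2q+S\le0.1\sqrt N+2q+S .$$
For $t\ge1$, advantage $q/N+t/\sqrt N$ therefore requires $S\ge1.9\,t\sqrt N$. By (3), this has probability at most $e^{-t^2}$.

Lemma 3.3 adds at most $2^{-n^k-1}$. By (4), so does passing from $\mathsf P$ to $\mathcal D_n$. This proves the tail bound.

Finally, $\sqrt N(\mathrm{adv}-q/N)$ never exceeds $\sqrt N/2$. Its mean is therefore at most $1+\int_1^{\sqrt N/2}(e^{-t^2}+2^{-n})\,dt\le2$. Since $q/N\le n^k/\sqrt N$, the bound on the expected advantage follows. ∎

### 3.4 Polynomial-Time Learners: Proof of Corollary 1.2

Apply Theorem 1.1 with $k+1$ in place of $k$, and with $t=n^k-1$. A polynomial-time learner has $q\le\min\{\lambda^{-2},\sqrt N\}$ for large $n$. Its probability of attaining advantage $n^k2^{-n/2}$ under $\mathcal D_n$ is then at most $2^{-n^k}/4$. Averaging gives the required concept.

For the conditional part we follow the argument of [Oli26]. Constructivity means that $\lambda$ can be approximated within a factor $4$ by a power of two in polynomial time. Increasing $\lambda$ only strengthens the claim, so we assume that $\lambda\ge2^{-n/4}$ is such a power of two. Each payload label is then determined by $h_b(x)$ and at most $n$ fair coins.

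By [Oli26, Lemma 4.2], the cryptographic assumption yields a constant $\xi>0$ and a polynomial-time keyed family of functions on $u$ bits with the following property. For large $u$, no uniform oracle algorithm running in time $2^{u^\xi}$ distinguishes the family from a random function with advantage above $2^{-u^\xi}$. Take $u=n^A$ for an integer $A\ge(k+1)/\xi$.

In the definition of $\mathsf P$, take all values $R_i(y)$ and all payload coins from distinct positions of an oracle. If the oracle belongs to the family, then $f$ has a circuit of size $n^c$, where $c$ does not depend on the learner.

A distinguisher samples $b$ and the periods, builds the truth table of $f$, and runs the learner. It accepts if $f\notin\mathcal C_n$ or if the learner attains advantage $n^k2^{-n/2}$. This takes time $2^{O(n)}$, including rejection sampling of the periods with error below $2^{-2^n}$.

On a random oracle, it accepts with probability at most $2^{-n^k}/2$. On the keyed family, it therefore accepts with probability below $2^{-n^k}$. Some choice of $b$, periods and key meets the same bound. The resulting $f$ must lie in $\mathcal C_n$, since otherwise the distinguisher always accepts. Hence $\mathcal C_n\cap\mathsf{SIZE}[n^c]$ is the required class. ∎

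## 4 Classical Simulation of Quantum Examples: Proof of Theorem 1.3

### 4.1 An Unbiased Estimator with Bounded Moments

Regard $\psi=|\mathrm{QEX}_f\rangle$ as a vector in $\mathbb R^{2N}$. From $r$ uniform classical examples $(x_j,f(x_j))$, form
$$\widetilde\psi=\frac{\sqrt N}r\sum_{j=1}^r|x_j\rangle|f(x_j)\rangle,\qquad\text{so that}\qquad\mathbb E\widetilde\psi=\psi .$$
Let $A$ and $B$ be independent, each a tensor product of $m$ independent copies of $\widetilde\psi$. Together they use $2mr$ examples.

**Lemma 4.1 (Moment Bound).** *Let $M$ be a real matrix of operator norm at most $1$, and put $Z=A^{\mathsf T}MB$. Then $\mathbb EZ=(\psi^{\otimes m})^{\mathsf T}M\psi^{\otimes m}$, and for every even $p$,*
$$\mathbb E[Z^p]\le\exp\Big(\frac{mp^3N}{3r^2}\Big).$$

*Proof.* The formula for the mean follows from independence. Let $w=\mathbb E[A^{\otimes p}]=\mathbb E[B^{\otimes p}]$. Since $M^{\otimes p}$ has norm at most $1$,
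$$\mathbb E[Z^p]=w^{\mathsf T}M^{\otimes p}w\le w^{\mathsf T}w=\mathbb E\big[(A^{\mathsf T}B)^p\big]=\big(\mathbb E[W^p]\big)^m .$$
Here $W$ is the inner product of two independent copies of $\widetilde\psi$. That is, $W=(N/r^2)\,C$, where $C$ counts the pairs $(i,j)\in[r]^2$ with $x_i=x'_j$, for two independent lists of uniform inputs.

Expand $\mathbb E[C^j]$ as a sum over sequences of $j$ edges of the complete bipartite graph $K_{r,r}$. Each term is the probability that the inputs at the two ends of every edge coincide. Now append one more edge. If it has an endpoint not used before, the probability is multiplied by $1/N$. At most $j^2$ edges have both endpoints already used, and appending one of these cannot increase the probability. Thus
$$\mathbb E[C^{j+1}]\le(r^2/N+j^2)\,\mathbb E[C^j].$$
It follows that $\mathbb E[W^p]\le\prod_{j=0}^{p-1}(1+j^2N/r^2)\le\exp(p^3N/(3r^2))$. ∎

### 4.2 The Simulation

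*Proof of Item (i).* The learner $\mathcal Q$ is a measurement $\{E_h\}$ on $\psi^{\otimes m}$, with outcomes indexed by hypotheses. For each input $x$, let $M_x$ be the entrywise real part of $\sum_hH(x)E_h$. Then $\|M_x\|\le1$. Since $\psi$ is real,
$$\mathbb E_{\mathcal Q}[H(x)]=(\psi^{\otimes m})^{\mathsf T}M_x\psi^{\otimes m}.$$

Set $p=2\lceil n/\varepsilon\rceil$ and $r=\lceil\sqrt{mp^3N}\rceil$. The learner $\mathcal R$ forms $A$ and $B$ once. For every $x$, it computes $Y_x=(1-\varepsilon)A^{\mathsf T}M_xB$ and chooses a sign $H(x)$ with mean $\mathrm{clip}(Y_x)$. It outputs a circuit with this truth table.

We always have $|Y_x-\mathrm{clip}(Y_x)|\le Y_x^p$. By Lemma 4.1,
$$\big|\mathbb E_{\mathcal R}[H(x)]-(1-\varepsilon)\mathbb E_{\mathcal Q}[H(x)]\big|\le\mathbb E[Y_x^p]\le(1-\varepsilon)^pe^{1/3}\le2^{-n}.$$
Multiply by $F(x)/2$ and average over $x$. The number of examples is $2mr=O((mn/\varepsilon)^{3/2}\sqrt N)$. ∎

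*Proof of Item (ii).* Item (i) with $\varepsilon=1/20$ gives expected advantage at least $0.95\lambda-2^{-n}\ge0.9\lambda$ from $\mathrm{poly}(n)2^{n/2}$ examples.

The other bound is the usual Occam argument. The quantum learner has at most $2^{\mathrm{poly}(n)}$ possible outputs, and one of them has advantage at least $\lambda$. By (1), $\mathrm{poly}(n)/\lambda^2$ examples estimate the advantages of all of them within $\lambda/40$, except with probability $2^{-n}$. The empirically best one again has expected advantage at least $0.95\lambda-2^{-n}$. ∎

## 5 The Small Error Regime: Proof of Theorem 1.4

### 5.1 The Class $\mathfrak C^\star$ and the Quantum Learner: Proof of Item (i)

Let $J=\lfloor n/4\rfloor$, and let $L=2^a$ be the least power of two with $L\ge n^3$. The *layer* of an input is the position of the first $1$ among its first $J-1$ bits, or $J$ if there is none. Layer $j$ has mass at least $2^{-j}$, with equality for $j<J$. The next $a$ bits give an index $i$. For a *width* $d$ with $2\le d\le n/4$, the following $d$ bits are called $y$. All remaining bits are ignored.

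A *key* of width $d$ is a pair $\kappa=(R,s)$. Here $R$ is a circuit of size at most $n$ on the input $(i,y)$, and $s\in\{0,1\}^d$ is nonzero. We encode a key, along with its width, as an $L$-bit string, and write $\kappa[i]$ for its $i$th bit.

Let $\kappa_0=0^L$. Keys $\kappa_j=(R_j,s_j)$ of a common width, for $1\le j\le J$, define a function $f$ as follows. On layer $j$, its block $i$ is the function
$$y\longmapsto R_j(i,\cdot)^{\,s_j,\;\kappa_{j-1}[i]}(y).\tag{5}$$
Layer $j$ is *valid* if block $i$ carries $\kappa_{j-1}[i]$ for every $i$. The class $\mathcal C_n^\star$ consists of all such functions, of any width, in which every layer is valid. Hardwiring the keys shows that $\mathfrak C^\star=\{\mathcal C^\star_n\}\subseteq\mathsf{SIZE}[\mathrm{poly}]$.

Given $\varepsilon\in(0,1)$, let $j^*=\lceil\log(1/\varepsilon)\rceil$. If $j^*\ge J$, then $2^n\le\mathrm{poly}(1/\varepsilon)$, and the learner collects the whole truth table from measured examples.

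Otherwise, it measures the first $J-1+a$ bits of each example and attempts Fourier sampling on the rest. Each block of layers $2,\dots,j^*+1$ receives a sample with probability at least $\varepsilon/(8L)$. The ignored bits only append zeros to the samples, so the test of Lemma 2.2 works without knowing $d$.

With $O(L(n+\log(1/\delta))/\varepsilon)$ examples, the learner recovers $\kappa_1,\dots,\kappa_{j^*}$ with probability $1-\delta$. By (5), these keys give a circuit that is correct on layers $1,\dots,j^*$. Those layers have total mass $1-2^{-j^*}\ge1-\varepsilon$. ∎

### 5.2 From Distinguishing to Learning

The next two lemmas are forms of known results [BL93, NW94, CIKK16]. We include proofs for the parameters we use. Write $\Phi^{\otimes t}(x_1,\dots,x_t)=\prod_i\Phi(x_i)$, where $\Phi=(-1)^\varphi$.

**Lemma 5.1 (XOR Lemma with Queries).** *Let $\varphi\colon\{0,1\}^\nu\to\{0,1\}$. Suppose a circuit $H$ satisfies $\langle H,\Phi^{\otimes t}\rangle\ge\gamma>0$, where $(1+\varepsilon/8)^t\ge\gamma^{-2}$. Given $H$ and membership queries to $\varphi$, one can compute $t$ circuits in time $\mathrm{poly}(\nu,t,|H|,1/\gamma)$ such that, with probability at least $0.9$, one of them has error at most $\varepsilon/2$ on $\varphi$.*

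*Proof.* For a $j$-tuple $w$ of inputs, let
$$c_j(w)=\mathbb E_u\big[H(w,u)\Phi^{\otimes(t-j)}(u)\big],\qquad a_j=\mathbb E_w[c_j(w)^2].$$
Since $c_j(w)=\mathbb E_x[\Phi(x)c_{j+1}(w,x)]$, we have
$$a_{j+1}-a_j=\mathbb E_{w,x}\big[(\Phi(x)c_{j+1}(w,x)-c_j(w))^2\big].$$
Thus $\gamma^2\le a_0\le\dots\le a_t=1$, and some $j<t$ has $a_{j+1}\le(1+\varepsilon/8)a_j$.

For this $j$, put $P(x)=\mathbb E_w[c_j(w)c_{j+1}(w,x)]$. Then
$$\Phi(x)P(x)-a_j=\mathbb E_w\big[c_j(w)\big(\Phi(x)c_{j+1}(w,x)-c_j(w)\big)\big].$$
Cauchy–Schwarz gives $\mathbb E_x[(\Phi P-a_j)^2]\le a_j(a_{j+1}-a_j)\le\varepsilon a_j^2/8$. Hence $\Phi(x)P(x)\ge a_j/2\ge\gamma^2/2$ for all but an $\varepsilon/2$ fraction of inputs $x$.

The number $P(x)$ is the mean, over uniform $w,u,u'$, of the sign
$$H(w,u)\,\Phi^{\otimes(t-j)}(u)\,H(w,x,u')\,\Phi^{\otimes(t-j-1)}(u').$$
Draw $O(\nu/\gamma^4)$ triples and query the required values of $\Phi$, which do not depend on $x$. With probability $0.9$, the empirical mean is within $\gamma^2/4$ of $P(x)$ for every $x$. Its sign is the desired circuit. Since $j$ is unknown, we do this for every $j<t$. ∎

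**Lemma 5.2 (Distinguishers Give Learners).** *Suppose there is a constant $c$ such that, for all large $n$, there are an integer $\ell$ with $2^\ell\le n^c$ and a randomized circuit $D$ of size at most $n^c$ with*
$$\Pr[D(R)=1]\ge\Pr[D(U)=1]+n^{-c}$$
*for every truth table $R\colon\{0,1\}^\ell\to\{0,1\}$ of circuit size at most $n$. Here $U$ is a uniform truth table. Then circuits are non-uniformly learnable.*

*Proof.* Let $\varphi$ have $\nu$ inputs and circuit size at most $S$. For an $n$ chosen below, put $\gamma=n^{-2c}$ and $t=\lceil(\log n)^2/\varepsilon\rceil$. Then $(1+\varepsilon/8)^t\ge\gamma^{-2}$ for large $n$.

Choose a prime $p$ with $\nu t\le p\le2\nu t$. For $\alpha\in\{0,1\}^\ell$, define
$$S_\alpha=\Big\{\Big(v,\ \sum_{i=1}^\ell\alpha_iv^{i-1}\Big):0\le v<\nu t\Big\}\subseteq\mathbb F_p^2 .$$
Distinct sets share fewer than $\ell$ points. For $z\in\{0,1\}^{\mathbb F_p^2}$, let $R_z(\alpha)$ be the bit whose sign is $\Phi^{\otimes t}(z|_{S_\alpha})$.

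For fixed $z$, the function $R_z$ has circuit size at most $(2\nu S\log n/\varepsilon)^{C}$, for an absolute constant $C$ and large $n$. Choose $n$ to be a sufficiently large integer with $n\ge(2\nu S/\varepsilon)^{2C}$ and $n=\mathrm{poly}(\nu,S,1/\varepsilon)$. Then every $R_z$ has size at most $n$, so $D$ distinguishes $R_z$, for uniform $z$, from $U$ with advantage $n^{-c}$. The learner receives $D$ as advice.

We now build a random predictor $H$. Choose uniformly an index $\alpha$, the bits of $z$ outside $S_\alpha$, a table $U$ and the coins of $D$. On its input, the predictor fills in $z|_{S_\alpha}$. It runs $D$ on the table that equals $R_z$ before position $\alpha$ and equals $U$ from position $\alpha$ on. It outputs $U(\alpha)$ if $D$ accepts, and the opposite bit otherwise.

By the standard hybrid argument, this guess equals $R_z(\alpha)$ with probability at least $1/2+n^{-c}2^{-\ell}$. Therefore $\mathbb E\langle H,\Phi^{\otimes t}\rangle\ge2\gamma$, and so $\langle H,\Phi^{\otimes t}\rangle\ge\gamma$ with probability at least $\gamma$.

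Each earlier entry of $R_z$ depends on fewer than $\ell$ input bits of $H$. It can be tabulated with at most $t2^\ell$ membership queries, so a circuit for $H$ can be built in polynomial time.

Build $O(1/\gamma)$ independent predictors and apply Lemma 5.1 to each. Estimate the errors of all resulting circuits within $\varepsilon/4$, and output the best. With probability at least $2/3$, its error is at most $\varepsilon$. ∎

### 5.3 The Hybrid Argument: Proof of Item (ii)

Suppose a non-uniform learner $\mathcal B$ weakly learns $\mathfrak C^\star$ with constant $k$. Define a test $\mathcal T$ with oracle $f$. It runs $\mathcal B$, draws $8n^{2k+1}$ uniform inputs, and accepts if the hypothesis agrees with $f$ on at least a $1/2+n^{-k}/2$ fraction of them. By (1), $\mathcal T$ accepts every $f\in\mathcal C_n^\star$ with probability at least $n^{-k}/2$.

Let $q=\mathrm{poly}(n)$ bound the number of queries of $\mathcal T$, and put $\eta=n^{-k-2}$. Choose the least $d$ with $q^2/2^d\le\eta$. Then $d=O(\log n)$ is an admissible width, and each layer has a truth table of polynomial length $L2^d$. For large $n$,
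$$2^{-d}+L2^{d+1}\exp(-2^d/32)\le\eta.\tag{6}$$

For keys $\kappa_1,\dots,\kappa_j$ of width $d$, let $p(\kappa_1,\dots,\kappa_j)$ be the acceptance probability of $\mathcal T$ in the following experiment. The first $j$ layers are given by (5), and the remaining layers are independent uniform functions of $(i,y)$. Call the sequence *good* if its $j$ layers are valid and
$$p(\kappa_1,\dots,\kappa_j)\le(3j+2)\eta .$$

The empty sequence is good. Indeed, except with probability $q^2/2^d$, no test input shares its layer and its pair $(i,y)$ with an earlier query. On fresh uniform labels, the test accepts with probability at most $e^{-4n}\le\eta$.

No sequence of length $J$ is good, since it would define a concept and $(3J+2)\eta<n^{-k}/2$.

Fix a good sequence $\kappa_1,\dots,\kappa_{j-1}$ of maximum length, so that $j\le J$. We hardwire it into a randomized circuit $D$, which acts as follows on a truth table $R$ of length $L2^d$.

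1. Choose $s\in\{0,1\}^d$ uniformly, and accept if $s=0$.
2. Form layer $j$ from $R$, $s$ and $\kappa_{j-1}$ as in (5). Accept if this layer is not valid.
3. Otherwise run $\mathcal T$, with the earlier layers given by the keys and the later layers uniform, and return its answer.

All of this takes polynomial size, because the layers have polynomial truth tables.

If $R$ is uniform, Steps 1 and 2 accept with probability at most $\eta$, by Lemma 2.1 and (6). By Lemma 2.3, replacing layer $j$ by a uniform function changes the acceptance probability of $\mathcal T$ by at most $\eta$. Hence
$$\Pr[D(U)=1]\le\eta+p(\kappa_1,\dots,\kappa_{j-1})+\eta\le(3j+1)\eta .$$

If $R$ has a circuit of size at most $n$, then by maximality no key $(R,s)$ extends the sequence to a good one. So for every $s$, either $D$ accepts in Step 1 or 2, or $\mathcal T$ accepts with probability above $(3j+2)\eta$. Thus $\Pr[D(R)=1]\ge(3j+2)\eta$.

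The gap is at least $\eta$ for all large $n$, and Lemma 5.2 completes the proof. ∎

## 6 Inverse Polynomial Advantage: Proof of Theorem 1.5

Clearly (c) implies (b). The implication from (b) to (a) is the observation in [Oli26, Remark 1.6]. The quantum learner's output shows that every concept has a circuit of fixed polynomial size with advantage $\lambda$. An agnostic learner then attains advantage $\lambda/2$.

We prove that (a) implies (c). Let $L$ be the least power of two with $L\ge n^3$. Let $h_b$ be the circuit of size at most $n$ described by $b\in\{0,1\}^L$, or a constant if $b$ describes none. By Proposition 3.1, the class $\mathcal C_n(\mathcal H,1/n)$ has the required quantum learner. Suppose a classical learner $\mathcal B$ weakly learns it, with an integer constant $k\ge1$. We construct an agnostic learner.

Given $\nu,S,\varepsilon$, choose a sufficiently large power of two $n\ge\nu+S+100/\varepsilon$ with $n=O(\nu+S+1/\varepsilon)$. Put $\gamma=n^{-k}$.

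**Lemma 6.1 (A Weak Agnostic Learner).** *Suppose we can query a function $\rho\colon\{0,1\}^\nu\to[-1,1]$ whose values are multiples of $\gamma/2$. Suppose also that $\langle\rho,C\rangle\ge\varepsilon/4$ for the sign representation $C$ of some circuit of size at most $S$. Then in polynomial time we can find, with probability at least $\gamma^2/2$, a circuit $H$ with $\langle\rho,H\rangle\ge2\gamma$.*

*Proof.* Write payload inputs as $(1,x,z)$ with $x\in\{0,1\}^\nu$. Give them independent labels $F(1,x,z)$ of mean $\rho(x)$. For a circuit $H$ on $n$ bits, let
$$\Gamma(H)=\mathbb E_{x,z}[\rho(x)H(1,x,z)].$$

For the analysis, let $b$ describe $C$ applied to the coordinates $x$. Let block $i$ be $R_i^{s,b_i}$, with a common uniform period $s\neq0$ and uniform $R_i$. The bound (3) applies to this function too. By a union bound and Lemma 2.1, both of the following hold except with probability $2^{-n}$.

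- Every block $i$ carries $b_i$.
- We have $|\langle F,H\rangle-\Gamma(H)/2|\le2^{-n/3}$ for $H=H_b$ and for each of the $2^{\mathrm{poly}(n)}$ possible outputs $H$ of $\mathcal B$.

In that case $\mathrm{adv}(f,h_b)\ge\varepsilon/16-2^{-n/3}\ge1/n$, so $f$ is a concept. Hence, with probability at least $\gamma-2^{-n}$, the output of $\mathcal B$ has $\langle F,H\rangle\ge2\gamma$ and $\Gamma(H)\ge3\gamma$.

The event $\Gamma(H)\ge3\gamma$ depends only on the output of $\mathcal B$. By Lemma 2.3, it still has probability at least $\gamma/2$ when all blocks are replaced by uniform functions. We can run this last experiment without knowing $C$, by sampling labels as they are queried.

Finally, fix $z$ at random. If $\Gamma(H)\ge3\gamma$, then $\langle\rho,H(1,\cdot,z)\rangle\ge2\gamma$ with probability at least $\gamma$. ∎

**Boosting.** Let $\Phi$ be the sign representation of the target. We maintain a circuit for a function $u\colon\{0,1\}^\nu\to[-1,1]$, starting from $u=0$. Each round proceeds as follows.

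1. Set $\rho=(\Phi-u)/2$. The candidates are $-\mathrm{sign}(u)$ and the outputs of $O(n/\gamma^2)$ runs of Lemma 6.1.
2. Estimate $\langle\rho,H\rangle$ within $\gamma/2$ for every candidate $H$.
3. If some estimate is at least $3\gamma/2$, replace $u$ by $\mathrm{clip}(u+\gamma H)$ for that candidate. Otherwise stop and output $\mathrm{sign}(u)$.

The values of $u$ remain multiples of $\gamma$. With polynomially many samples, except with probability $2^{-n}$ per round, all estimates are accurate and a candidate as in Lemma 6.1 is found whenever its hypothesis holds. Assume that this happens in every round.

An update uses a candidate with $\langle\rho,H\rangle\ge\gamma$, and clipping only moves a value closer to $\Phi(x)$. So each update decreases $\mathbb E[(\Phi-u)^2]$ by at least $4\gamma\langle\rho,H\rangle-\gamma^2\ge3\gamma^2$. This quantity starts at $1$, so the procedure stops within $1/\gamma^2$ rounds.

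When it stops, every candidate has $\langle\rho,H\rangle<2\gamma\le\varepsilon/4$. By Lemma 6.1, every circuit $C$ of size at most $S$ has $\langle\rho,C\rangle<\varepsilon/4$. Using this bound, and then the bound for the candidate $-\mathrm{sign}(u)$, we get
$$\langle\Phi,C\rangle\le\langle u,C\rangle+\frac\varepsilon2\le\langle u,\mathrm{sign}(u)\rangle+\frac\varepsilon2\le\langle\Phi,\mathrm{sign}(u)\rangle+\varepsilon .$$
So circuits are agnostically learnable, which contradicts (a). ∎
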